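\documentclass[a4paper]{amsart}

\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\E}{\mathrm e}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The $S^1$-invariant Calabi-Yau equation]{The $S^1$-invariant Calabi-Yau
equation on the Kodaira-Thurston manifold, via a partial Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buzano, Fino and Vezzoni on the
Calabi-Yau equation with $S^1$-invariant data on the Kodaira-Thurston manifold.
After a partial Legendre transform, the a priori estimates follow from one
application of the maximum principle and from linear theory.
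\end{abstract}

\maketitle

\section{Introduction and statement of the result}

By Yau's theorem \cite{Y}, a K\"ahler class on a compact manifold contains
exactly one K\"ahler form with a prescribed volume form of the right total mass.
Donaldson \cite{D} proposed to study the same problem on symplectic
$4$-manifolds with a non-integrable almost-complex structure, and showed that
uniqueness persists there. Existence was obtained by Weinkove \cite{W} for small
Nijenhuis tensor, and by Tosatti, Weinkove and Yau \cite{TWY} under a curvature
hypothesis.

On the Kodaira-Thurston manifold, the problem was solved for $T^2$-invariant
volume forms by Tosatti and Weinkove \cite{TW} (see also \cite{FLSV,V}), and for
$S^1$-invariant ones by Buzano, Fino and Vezzoni \cite{BFV}. The purpose of this
paper is to give a simpler proof of the latter result.

Let $\Nil^3$ be the group of real matrices
$\left[\begin{smallmatrix}1&x&z\\0&1&y\\0&0&1\end{smallmatrix}\right]$ and let
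$\Gamma$ be its subgroup of integer matrices. The \emph{Kodaira-Thurston
manifold} is $M=(\Gamma\backslash\Nil^3)\times\mathbb R/\mathbb Z$. If $t$ is
the coordinate on the last factor, the forms
\begin{equation*}
e^1=dy,\quad e^2=dx,\quad e^3=dt,\quad e^4=dz-x\,dy
\end{equation*}
are a global co-frame. We write $e^{ij}=e^i\wedge e^j$, so that $de^4=e^{12}$.
Translations in $z$ make $M$ a principal $S^1$-bundle over the torus
$T^3=\mathbb R^3/\mathbb Z^3$, with coordinates $(x,y,t)$ and volume form
$dV=dx\wedge dy\wedge dt$. We identify $S^1$-invariant functions on $M$ with
functions on $T^3$, and these with periodic functions on $\mathbb R^3$.

The metric $g=\sum_k e^k\otimes e^k$ and the symplectic form
\begin{equation*}
\Omega=e^{13}+e^{42}
\end{equation*}
define an almost-K\"ahler structure, with $Je^1=e^3$ and $Je^4=e^2$. Its
\emph{Calabi-Yau equation} is the following system for a smooth $1$-form
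$\alpha$:
\begin{equation}\label{eq:CY}
(\Omega+d\alpha)^2=\E^F\,\Omega^2,\qquad J(d\alpha)=d\alpha.
\end{equation}

\begin{theorem}[Buzano-Fino-Vezzoni]\label{thm:main}
Let $F\in C^\infty(T^3)$ satisfy
\begin{equation}\label{eq:norm}
\int_{T^3}\E^F\,dV=1.
\end{equation}
Then there is exactly one form $\tilde\omega=\Omega+d\alpha$ on $M$ solving
\eqref{eq:CY}.
\end{theorem}

In \cite{BFV} the system is reduced to a fully nonlinear equation on $T^3$,
namely \eqref{eq:u} below, and four estimates are established for it: a $C^0$
bound by Moser iteration, a bound for the Laplacian in terms of the gradient, a
gradient bound by interpolation, and a H\"older bound for second derivatives by
the Evans-Krylov type theorem of \cite{TWWY}. Tosatti and Weinkove \cite{TW2}
shortened the first step by means of the Aleksandrov-Bakelman-Pucci estimate,
and kept the other three.

Our proof uses none of these estimates. In Section~\ref{sec:red} a Legendre
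transform in the variable $x$ replaces \eqref{eq:u} with a quasilinear equation
which is uniformly elliptic from the outset. In Section~\ref{sec:est} we bound
one second derivative of its solutions, by comparing a subsolution with an
affine function. The rest is linear theory and the continuity method, carried
out in Section~\ref{sec:proof}.

Both devices have a history. The left-hand side of \eqref{eq:u} is, up to lower
order terms, an operator studied by Donaldson \cite{D2}, whose transformation
relates its solutions with constant right-hand side to harmonic functions; see
He \cite{H}, Guan and Phong \cite{GP}, and the recent paper \cite{WW}.
Geometrically, one takes the moment map of the circle action as a coordinate,
as in the constructions of Gibbons and Hawking \cite{GH} and LeBrun \cite{L}.
The comparison argument adapts Kruzhkov's method of doubling a variable
\cite{K,AC}. What seems to be new is their combination to solve \eqref{eq:CY}.
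The ansatz of Proposition~\ref{pro:ansatz} is due to \cite{BFV} and the
uniqueness argument to \cite{D}; we include the proofs of both.

\medskip
The method also applies to the $g$-compatible symplectic forms
\begin{equation*}
\omega_\theta=(\cos\theta\,e^1+\sin\theta\,e^2)\wedge e^3
+e^4\wedge(-\sin\theta\,e^1+\cos\theta\,e^2),
\end{equation*}
with their almost-complex structures $J_\theta$.

\begin{theorem}\label{thm:theta}
For every $\theta\in[0,2\pi)$, Theorem~\textup{\ref{thm:main}} remains true with
$(\omega_\theta,J_\theta)$ in place of $(\Omega,J)$.
\end{theorem}

This is due to \cite{BFV} when $\cos\theta=0$ or $\tan\theta\in\mathbb Q$, and
to \cite{TW2} in general. We prove it in Section~\ref{sec:theta}.

\section{Reduction to a quasilinear elliptic equation}\label{sec:red}

The $J$-invariant $2$-forms on $M$ are the forms
\begin{equation}\label{eq:beta}
\beta=A\,e^{42}+B\,e^{13}+R\,(e^{23}-e^{14})+S\,(e^{12}-e^{34}),
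\end{equation}
and they satisfy
\begin{equation}\label{eq:square}
\beta^2=(AB-R^2-S^2)\,\Omega^2,\qquad
\beta\wedge\Omega=\tfrac12(A+B)\,\Omega^2.
\end{equation}
Throughout the paper we write
\begin{equation*}
D=\partial_y^2+\partial_t^2+\partial_t.
\end{equation*}

\begin{proposition}\label{pro:ansatz}
If $u\in C^\infty(T^3)$ satisfies
\begin{equation}\label{eq:u}
(1+u_{xx})(1+Du)-u_{xy}^2-u_{xt}^2=\E^F,
\end{equation}
then $\alpha=-(u+u_t)\,e^1+u_y\,e^3-u_x\,e^4$ solves \eqref{eq:CY}.
\end{proposition}
\begin{proof}
In $d\alpha$ the term $-u_x\,de^4$ cancels the term $u_x\,e^{12}$ of
$-du\wedge e^1$, leaving
\begin{equation*}
d\alpha=u_{xx}\,e^{42}+Du\,e^{13}+u_{xy}(e^{23}-e^{14})+u_{xt}(e^{12}-e^{34}).
\end{equation*}
This has the form \eqref{eq:beta}. Now apply \eqref{eq:square} to
$\Omega+d\alpha$.
\end{proof}

We shall obtain $u$ from a function $v$ on a second copy of $T^3$, whose
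coordinates we call $(p,y,t)$. Given $v$, set
\begin{equation}\label{eq:notation}
X=p+v_p,\qquad \Phi(p,y,t)=(X,y,t),\qquad a=\E^F\circ\Phi,
\end{equation}
and consider the equation
\begin{equation}\label{eq:v}
a\,(1+v_{pp})+Dv=1.
\end{equation}
The map $\Phi$ commutes with lattice translations, so $a$ is periodic. Moreover
$\min\E^F\le a\le\max\E^F$, whatever $v$ is.

\begin{proposition}\label{pro:legendre}
Let $v\in C^\infty(T^3)$ solve \eqref{eq:v}, with $1+v_{pp}>0$. Then $\Phi$ is a
diffeomorphism of $T^3$, and the function $u$ defined by
\begin{equation*}
u\circ\Phi=-v-\tfrac12v_p^2
\end{equation*}
solves \eqref{eq:u}.
\end{proposition}
\begin{proof}
Since $X_p=1+v_{pp}$ is positive and $X-p$ is bounded, $\Phi$ is a
diffeomorphism of $\mathbb R^3$, and it descends to one of $T^3$. In what
follows the derivatives of $u$ are evaluated at $\Phi(p,y,t)$. From
$d(u\circ\Phi)=-v_p\,dX-v_y\,dy-v_t\,dt$ we read off
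\begin{equation*}
u_x=-v_p,\qquad u_y=-v_y,\qquad u_t=-v_t.
\end{equation*}
Differentiating these identities in $p$ gives
\begin{equation*}
1+u_{xx}=1/X_p,\qquad v_{py}=-X_pu_{xy},\qquad v_{pt}=-X_pu_{xt}.
\end{equation*}
Differentiating $u_y=-v_y$ in $y$ and $u_t=-v_t$ in $t$ then gives
\begin{equation*}
u_{yy}=-v_{yy}+X_pu_{xy}^2,\qquad u_{tt}=-v_{tt}+X_pu_{xt}^2.
\end{equation*}
Therefore
\begin{equation*}
(1+u_{xx})(1+Du)-u_{xy}^2-u_{xt}^2=\frac{1-Dv}{X_p}=a=\E^F\circ\Phi.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
For fixed $(y,t)$, the functions $\frac12x^2+u$ and $\frac12p^2+v$ are Legendre
transforms of each other. The contraction of $\Omega+d\alpha$ with $\partial_z$
is $d(x+u_x)=dp$, so $p$ is a local moment map for the circle action.
\end{remark}

\section{A priori estimates}\label{sec:est}

\subsection{Estimate of $v_{pp}$}
The next theorem is the only nonlinear estimate needed for
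Theorem~\ref{thm:main}. There it is used with $\ell=c_-=c_+=1$; the general case
serves in Section~\ref{sec:theta}. Put
\begin{equation*}
k=1+\max\abs{F_x}.
\end{equation*}

\begin{theorem}\label{thm:key}
Let $v\in C^\infty(T^3)$ solve \eqref{eq:v}, and let $\ell,c_-,c_+$ be positive
numbers such that $c_-\le X(p+\ell,y,t)-X(p,y,t)\le c_+$ on $\mathbb R^3$. Then
\begin{equation*}
\frac{1-\E^{-kc_-}}{k\ell}\le 1+v_{pp}\le\frac{\E^{kc_+}-1}{k\ell}.
\end{equation*}
\end{theorem}
\begin{proof}
Differentiating \eqref{eq:v} in $p$ gives $aX_{pp}+DX=-(F_x\circ\Phi)\,aX_p^2$,
whence
\begin{equation}\label{eq:X}
\abs{aX_{pp}+DX}\le k\,aX_p^2.
\end{equation}
On the slab $\Sigma=\{(p,q,y,t)\in\mathbb R^4: 0\le p-q\le\ell\}$ consider
\begin{equation*}
W=X(p,y,t)-X(q,y,t),\qquad \mathcal L=a_1\partial_p^2+a_2\partial_q^2+D,
\end{equation*}
where $a_1=a(p,y,t)$ and $a_2=a(q,y,t)$. Applying \eqref{eq:X} at the points
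$(p,y,t)$ and $(q,y,t)$, we get $\abs{\mathcal LW}\le k(a_1W_p^2+a_2W_q^2)$.

Let $(\lambda,c)$ be either $(k,c_+)$ or $(-k,c_-)$, and set
\begin{equation*}
Z=\E^{\lambda W}-1-\frac{\E^{\lambda c}-1}{\ell}\,(p-q).
\end{equation*}
Then $Z=0$ where $p=q$, $Z\le0$ where $p-q=\ell$, and
\begin{equation*}
\mathcal LZ=\E^{\lambda W}\Bigl(\lambda\,\mathcal LW
+k^2\bigl(a_1W_p^2+a_2W_q^2+W_y^2+W_t^2\bigr)\Bigr)\ge0.
\end{equation*}

By the maximum principle, $Z\le0$ on $\Sigma$. Indeed, $Z$ and $p-q$ are
invariant under translation by $(n_1,n_1,n_2,n_3)$ for every lattice vector
$(n_1,n_2,n_3)$, and $\Sigma$ is compact modulo these translations. So for
$\epsilon>0$ the function $Z+\epsilon(p-q)^2$ attains its maximum. It does so on
$\partial\Sigma$, because its image under $\mathcal L$ is strictly positive.
Hence $Z\le\epsilon\ell^2$ for every $\epsilon>0$.

Since $Z$ vanishes where $p=q$, we have $Z_p\le0$ there, that is
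\begin{equation*}
\lambda X_p\le(\E^{\lambda c}-1)/\ell.
\end{equation*}
The two choices of $(\lambda,c)$ give the two bounds.
\end{proof}

As $v$ has period $1$ in $p$, we have $X(p+1,y,t)-X(p,y,t)=1$. This yields

\begin{corollary}\label{cor:vpp}
Every solution $v\in C^\infty(T^3)$ of \eqref{eq:v} satisfies
$0<1+v_{pp}\le\E^k$.
\end{corollary}

\subsection{$C^{2+\rho}$-estimate}
Fix $\rho=1/2$. We write $C^{n+\rho}$ for the H\"older spaces on $T^3$, and a
tilde marks the subspace of functions with mean zero. We use two standard facts
about linear equations on a flat $3$-torus.

\begin{enumerate}
\item[(A)] \emph{$L^r$ estimate.} For $1<r<\infty$ and $w\in\tilde C^\infty$,
\begin{equation*}
\norm{w}_{W^{2,r}}\le C_r\norm{w_{pp}+Dw}_{L^r}.
\end{equation*}
See \cite[Theorem 9.11]{GT}. No term $\norm{w}_{L^r}$ is needed on the right,
because the kernel of $\partial_p^2+D=\Delta+\partial_t$ consists of the
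constants.

\item[(B)] \emph{Schauder theory.} Let $L=a\partial_p^2+b\partial_p+D$, where
$a,b\in C^{n+\rho}$, $n\ge0$ and $a>0$. If $w\in C^2$ and $Lw\in C^{n+\rho}$,
then $w\in C^{n+2+\rho}$. Moreover
\begin{equation*}
\norm{w}_{C^{2+\rho}}\le C\bigl(\norm{Lw}_{C^\rho}+\norm{w}_{C^0}\bigr),
\end{equation*}
where $C$ depends only on upper bounds for $1/a$, $\norm{a}_{C^\rho}$ and
$\norm{b}_{C^\rho}$; see \cite[Theorems 6.2 and 6.17]{GT}. Finally,
$L\colon C^{2+\rho}\to C^\rho$ is Fredholm of index zero, being joined to
$\Delta$ by a segment of elliptic operators.
\end{enumerate}

To apply them, we write \eqref{eq:v} in the two equivalent forms
\begin{align}
v_{pp}+Dv&=(1-a)(1+v_{pp}),\label{eq:lap}\\
a\,v_{pp}+Dv&=1-a.\label{eq:lin}
\end{align}

\begin{theorem}\label{thm:holder}
Every solution $v\in\tilde C^\infty$ of \eqref{eq:v} satisfies
$\norm{v}_{C^{2+\rho}}\le C$, where $C$ depends only on an upper bound for
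$\norm{F}_{C^1}$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:vpp} the right-hand side of \eqref{eq:lap} is uniformly
bounded. By (A) and the Sobolev embedding $W^{2,6}\subset C^{1+\rho}$, the
function $v$ is bounded in $C^{1+\rho}$. Hence $a=\E^{F(p+v_p,y,t)}$ is bounded
in $C^\rho$, and we conclude by applying (B) to \eqref{eq:lin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{pro:smooth}
If $F$ is smooth, so is every solution $v\in C^{2+\rho}$ of \eqref{eq:v}.
\end{proposition}
\begin{proof}
If $v\in C^{n+\rho}$ with $n\ge2$, then $a\in C^{n-1+\rho}$, and (B) applied to
\eqref{eq:lin} gives $v\in C^{n+1+\rho}$.
\end{proof}

\begin{theorem}\label{thm:exist}
For every smooth $F$ satisfying \eqref{eq:norm}, there exists
$v\in\tilde C^\infty$ solving \eqref{eq:v}.
\end{theorem}
\begin{proof}
For $v\in\tilde C^{2+\rho}$ and $\tau\in\mathbb R$, with $\Phi$ as in
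\eqref{eq:notation}, put
\begin{equation*}
a_\tau=1-\tau+\tau\,\E^F\circ\Phi,\qquad T(v,\tau)=a_\tau(1+v_{pp})+Dv-1.
\end{equation*}
Since $F$ is smooth, $T$ is a $C^1$ map into $C^\rho$. Its derivative with
respect to $v$ is
\begin{equation*}
Lw=(a_\tau w_p)_p+Dw.
\end{equation*}
As $Lw$ has mean zero, the mean of $T(v,\tau)$ is independent of $v$, and by
\eqref{eq:norm} it vanishes at $v=0$. Thus $T$ takes values in $\tilde C^\rho$.

For $0\le\tau\le1$, the equation $T(v,\tau)=0$ is \eqref{eq:v} with datum
$F_\tau=\log(1-\tau+\tau\E^F)$, so its solutions are smooth by
Proposition~\ref{pro:smooth}. Let $I$ be the set of $\tau\in[0,1]$ for which it
has a solution $v\in\tilde C^{2+\rho}$. Since $T(0,0)=0$, we have $0\in I$.

\begin{itemize}
\item \emph{$I$ is closed.} The functions $F_\tau$ are bounded in $C^1$, so by
Theorem~\ref{thm:holder} the solutions are bounded in $C^{2+\rho}$, uniformly in
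$\tau$. If $T(v_j,\tau_j)=0$ and $\tau_j\to\tau$, a subsequence of $(v_j)$
therefore converges in $C^2$ to some $v\in\tilde C^{2+\rho}$, and $T(v,\tau)=0$.

\item \emph{$I$ is open in $[0,1]$.} Suppose $T(v,\tau)=0$. Since $a_\tau>0$ and
\begin{equation*}
-\int_{T^3}w\,Lw\,dV=\int_{T^3}\bigl(a_\tau w_p^2+w_y^2+w_t^2\bigr)\,dV,
\end{equation*}
the kernel of $L\colon C^{2+\rho}\to C^\rho$ consists of the constants. By (B)
its range has codimension one, so it is all of $\tilde C^\rho$. Thus
$L\colon\tilde C^{2+\rho}\to\tilde C^\rho$ is an isomorphism, and the implicit
function theorem applies.
\end{itemize}
It follows that $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The function $v$ given by Theorem~\ref{thm:exist} satisfies $1+v_{pp}>0$ by
Corollary~\ref{cor:vpp}. Propositions~\ref{pro:legendre} and~\ref{pro:ansatz}
turn it into a solution of \eqref{eq:CY}.

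For uniqueness we follow \cite{D}. Orient $M$ by $\Omega^2$. By
\eqref{eq:square}, at each point the wedge product has signature $(1,3)$ on
$J$-invariant forms, and the conditions $\beta^2>0$, $\beta\wedge\Omega>0$
define a convex cone, that of the $J$-compatible forms. Any solution
$\tilde\omega$, whether $S^1$-invariant or not, lies in this cone: the form
$\tilde\omega\wedge\Omega$ never vanishes because $\tilde\omega^2>0$, and its
integral is $\int_M\Omega^2>0$.

Let $\tilde\omega_1,\tilde\omega_2$ be two solutions and put
$\gamma=\tilde\omega_1-\tilde\omega_2$. Then
$(\tilde\omega_1+\tilde\omega_2)^2>0$ and
$\gamma\wedge(\tilde\omega_1+\tilde\omega_2)=0$. In view of the signature,
$\gamma^2\le0$, with equality only where $\gamma=0$. But $\gamma$ is exact, so
$\int_M\gamma^2=0$. Hence $\gamma=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:theta}}\label{sec:theta}

Introduce the coordinates
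\begin{equation*}
\hat x=\cos\theta\,x-\sin\theta\,y,\qquad \hat y=\sin\theta\,x+\cos\theta\,y,
\end{equation*}
and the $g$-orthonormal co-frame $\hat e^1=d\hat y$, $\hat e^2=d\hat x$,
$\hat e^3=e^3$, $\hat e^4=e^4$. Then
\begin{equation*}
\omega_\theta=\hat e^{13}+\hat e^{42},\qquad d\hat e^4=\hat e^{12}.
\end{equation*}
After dropping the hats we are in the previous situation, except that $T^3$ is
now the quotient of $\mathbb R^3$ by a rotated lattice. The particular lattice
$\mathbb Z^3$ was used only to deduce Corollary~\ref{cor:vpp} from
Theorem~\ref{thm:key}. It is therefore enough to prove the following substitute
for that corollary.

\begin{proposition}
Let $T^3$ be the quotient of $\mathbb R^3$ by any lattice. Every solution
$v\in\tilde C^\infty$ of \eqref{eq:v} satisfies $0<1+v_{pp}\le C$, where $C$
depends only on the lattice and on an upper bound for $\norm{F}_{C^1}$.
\end{proposition}
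\begin{proof}
Let $m=\max\abs{v_p}$. Theorem~\ref{thm:key} applies with $\ell=2m+1$, $c_-=1$
and $c_+=4m+1$, and gives
\begin{equation*}
0<1+v_{pp}\le\E^{k(4m+1)}.
\end{equation*}
It remains to bound $m$. Integration by parts shows that
\begin{equation*}
\int_{T^3}v_{pp}\,Dv\,dV=\int_{T^3}(v_{py}^2+v_{pt}^2)\,dV\ge0.
\end{equation*}
Multiplying \eqref{eq:lin} by $v_{pp}$ and integrating, we thus obtain
$(\min a)\norm{v_{pp}}_{L^2}\le\norm{1-a}_{L^2}$. So the right-hand side of
\eqref{eq:lap} is bounded in $L^2$. By (A) and the embedding
$W^{2,2}\subset C^0$, the function $v$ is bounded in $C^0$. Finally, since
$v_{pp}>-1$, Taylor's formula gives
\begin{equation*}
\pm v_p(p,y,t)\le v(p\pm1,y,t)-v(p,y,t)+\tfrac12,
\end{equation*}
and hence $m\le2\norm{v}_{C^0}+\frac12$.
\end{proof}

\end{document}
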